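\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\glie}{\lie{g}}
\newcommand{\hlie}{\lie{h}}
\newcommand{\plie}{\lie{p}}
\newcommand{\ulie}{\lie{u}}
\newcommand{\elie}{\lie{e}}
\newcommand{\alie}{\lie{a}}
\newcommand{\mlie}{\lie{m}}
\newcommand{\nlie}{\lie{n}}
\newcommand{\rlie}{\lie{r}}

\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\X}{\mathbf{X}}
\newcommand{\gcr}{$G$-cr}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\numberwithin{equation}{subsection}

\begin{document}
\title[Completely reducible subgroup schemes]
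{Completely reducible subgroup schemes and their Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $G$ be a connected reductive group in characteristic $p>0$, with
  Weyl group $W$. McNinch showed that a smooth $G$-completely reducible
  subgroup has a $G$-completely reducible Lie algebra. We show that this
  holds for all subgroup schemes of $G$ if and only if $p$ does not
  divide $|W|$. The same condition is necessary and sufficient for
  complete reducibility to pass to normal subgroup schemes, and to
  ideals of Lie subalgebras. For every very good $p$ we attach to a
  subgroup scheme $H$ a Lie algebra which is completely reducible exactly
  when $H$ is. If $p \nmid |W|$, this happens exactly when an invariant
  form on $\Lie(G)$ is non-degenerate on that Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic $p>0$ and a
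connected reductive $K$-group $G$, with Lie algebra $\glie$ and Weyl group
$W$. Serre's definition \cite{serre} of complete reducibility makes sense
for any closed subgroup scheme $H \subset G$, smooth or not: $H$ is \gcr\
if each parabolic subgroup containing $H$ has a Levi factor containing
$H$. Replacing the parabolic subgroups and their Levi factors by their Lie
algebras gives the notion of a \gcr\ Lie subalgebra $\hlie \subset \glie$.

McNinch \cite[Theorem 1]{mcninch} proved that $\hlie$ is \gcr\ exactly
when a basis of $\hlie$ has closed $G$-orbit in $\glie^d$, where
$d = \dim \hlie$. He deduced that $\Lie(H)$ is \gcr\ for every
\emph{smooth} \gcr\ subgroup $H$, and noted that the converse fails. This
is an infinitesimal counterpart of Martin's theorem \cite{martin} on
normal subgroups. Both proofs use an optimal parabolic subgroup. That
subgroup contains the $K$-points of the relevant normalizer, but it need
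not contain the normalizer scheme.

Later work has dealt with non-smooth groups by taking $p$ large. Bate,
B\"ohm, Martin, R\"ohrle and Voggesberger \cite{bbmrv} extend McNinch's
theorem to arbitrary fields, and prove that ideals of \gcr\ Lie algebras
are \gcr\ when $p$ is large enough. Their condition on $p$ includes the
smoothness of the normalizers of all subalgebras of $\glie$. Herpel and
Stewart \cite[Theorems A and B]{hs} establish such smoothness for
$p > 2^{2n}$, where $n$ is the dimension of a faithful $G$-module, and for
$p>2h-2$ when the Lie algebra of the normalizer is generated by nilpotent
elements; here $h$ is the Coxeter number. Smoothness can fail for $p>h$,
for instance in type $E_8$ with $p=31$. In another direction, Balaji,
Deligne and Parameswaran \cite{bdp}, following \cite{deligne}, study \gcr\
subgroup schemes by an infinitesimal form of Serre's saturation; this
requires $p \ge h$.

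We are going to find the exact condition on $p$. Our tool is a Lie
subalgebra $\elie(H) \supset \Lie(H)$ of $\glie$, the \emph{envelope} of
$H$. It is the smallest subspace $\elie$ such that each $G$-equivariant
morphism $G^r \times \glie^s \to \glie$ maps the scheme
$H^r \times \elie^s$ into $\elie$. The envelope of a Lie subalgebra
$\hlie$ with basis $X_1,\dots,X_d$ is
\[
  \elie(\hlie) = \{F(X_1,\dots,X_d) \mid F:\glie^d \to \glie
  \text{ a $G$-equivariant morphism}\}.
\]
Recall that $p$ is \emph{very good} if it is good for $G$ and does not
divide $n+1$ for any simple factor of type $A_n$. In that case $\glie$
has a non-degenerate $G$-invariant symmetric bilinear form; let $\kappa$
be any such form.

\begin{theorem}
  \label{theorem:main}
  Let $G$ be a connected reductive group over $K$.
  \begin{enumerate}
  \item Suppose that $p$ is very good, and let $H \subset G$ be a closed
    subgroup scheme. There is a smooth closed subgroup $H^+ \supset H$,
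    with Lie algebra $\elie(H)$ and with component group of order prime
    to $p$, which is normalized by the group scheme $N_G(H)$ and lies in
    the same parabolic and Levi subgroups as $H$. Moreover, $H$ is \gcr\
    if and only if $\elie(H)$ is \gcr, if and only if a basis of
    $\elie(H)$ has closed $G$-orbit.
  \item Suppose that $p \nmid |W|$. A closed subgroup scheme $H$,
    respectively a Lie subalgebra $\hlie$, is \gcr\ if and only if
    $\kappa$ is non-degenerate on $\elie(H)$, respectively on
    $\elie(\hlie)$.
  \item For arbitrary $p$, the following are equivalent:
    \begin{enumerate}
    \item $p \nmid |W|$;
    \item every \gcr\ closed subgroup scheme of $G$ has a \gcr\ Lie
      algebra;
    \item every closed normal subgroup scheme of a \gcr\ closed subgroup
      scheme of $G$ is \gcr;
    \item every ideal of a \gcr\ Lie subalgebra of $\glie$ is \gcr.
    \end{enumerate}
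  \end{enumerate}
\end{theorem}

For simple $G$, the condition $p \nmid |W|$ compares with the Coxeter
number as follows.
\[
  \begin{array}{c|cccccccc}
    & A_n & B_n,\,C_n & D_n & G_2 & F_4 & E_6 & E_7 & E_8 \\ \hline
    p \nmid |W| \text{ iff } p > & n+1 & n & n & 3 & 3 & 5 & 7 & 7 \\
    h & n+1 & 2n & 2n-2 & 6 & 12 & 12 & 18 & 30
  \end{array}
\]

Part (1) repairs the converse of McNinch's theorem: the Lie algebra
$\elie(H)$ detects the complete reducibility of $H$, even for finite $H$.
The group $H^+$ takes the place of the saturation of \cite[\S5]{serre} and
\cite{bdp}, and it exists for all very good $p$. Part (2) replaces the
closed orbit criterion by a condition of linear algebra. Its model is the
classical trace form test for the semisimplicity of an algebra of
matrices.

Over an arbitrary field $k$, one defines \emph{\gcr\ over $k$} using only
the parabolic subgroups and Levi factors which are defined over $k$.

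\begin{cor}
  \label{cor:fields}
  Let $G$ be a connected reductive group over any field $k$ of
  characteristic $p>0$, and suppose that $p$ does not divide the order of
  the absolute Weyl group. A closed $k$-subgroup scheme of $G$, or a Lie
  subalgebra of $\Lie(G)$, is \gcr\ over $k$ if and only if it is \gcr\
  over an algebraic closure of $k$. In particular, statements (b), (c)
  and (d) hold over $k$.
\end{cor}

For smooth subgroups the ``if'' assertion is known; see
\cite[\S9]{bhmr}. The proof of Theorem \ref{theorem:main} uses McNinch's
closed orbit criterion and Martin's theorem. It also needs the Borel--Tits
theorem for Lie algebras, due to Premet \cite{premet} and Premet--Stewart
\cite{ps}, for which we give a short proof by invariant theory in
\S\ref{sub:nil}. Part (2) and the Corollary rely in addition on a theorem
of Jantzen, McNinch and Liebeck--Seitz; parts (1) and (3) do not.

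\section{Preliminaries}

Subgroup schemes are always closed. Normalizers, centralizers,
stabilizers, intersections and inverse images are scheme-theoretic.
Parabolic subgroups are smooth, and a \emph{Levi subgroup} of $G$ is a
Levi factor of a parabolic subgroup. A subalgebra of $\glie$ is
\emph{nil} if all its elements are nilpotent. Note that if $p \nmid |W|$,
then $p$ is very good, and $p$ does not divide the order of the Weyl group
of any Levi subgroup.

\subsection{Complete reducibility}
\label{sub:cr}

A cocharacter $\lambda$ of $G$ grades $\glie$ by weight spaces
$\glie(\lambda;i)$. It determines a parabolic subgroup $P(\lambda)$ with
Levi factor $Z(\lambda) = C_G(\lambda)$ and unipotent radical
$U(\lambda)$. Their Lie algebras are respectively
\[
  \plie(\lambda) = \sum_{i \ge 0}\glie(\lambda;i), \qquad
  \glie(\lambda;0), \qquad
  \ulie(\lambda) = \sum_{i>0}\glie(\lambda;i).
\]
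Every pair consisting of a parabolic subgroup and a Levi factor arises in
this way. If $\lambda$ takes values in a smooth subgroup $C$, then
$C \cap P(\lambda)$ is smooth \cite[Proposition 2.1.8]{cgp}.

Subgroup schemes of height $\le 1$ correspond to restricted subalgebras of
$\glie$, and their normal subgroup schemes to restricted ideals
\cite[II, \S7]{dg}. Given a subalgebra $\hlie$, let $H_\hlie$ be the group
scheme corresponding to the restricted subalgebra generated by $\hlie$.
For a subgroup scheme $Q$ we have $H_\hlie \subset Q$ if and only if
$\hlie \subset \Lie(Q)$. Hence $\hlie$ is \gcr\ if and only if $H_\hlie$
is. If $\nlie$ is an ideal of $\hlie$, then $H_\nlie$ is normal in
$H_\hlie$.

\begin{lem}
  \label{lem:levi}
  Let $L$ be a Levi subgroup of $G$. A subgroup scheme of $L$, or a
  subalgebra of $\Lie(L)$, is \gcr\ if and only if it is $L$-cr.
\end{lem}

\begin{proof}
  It suffices to treat a subgroup scheme $H$, and the argument of
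  \cite[Proposition 3.2]{serre} and \cite[Lemma 4]{mcninch} applies. Two
  parabolic subgroups share a maximal torus, so their intersection is
  smooth. By \cite[Proposition 3.1]{serre}, the parabolic subgroups
  containing $H$ therefore form a convex subcomplex of the building of
  $G$. This subcomplex is completely reducible exactly when $H$ is \gcr.
  By \cite[Proposition 2.5]{serre}, it is completely reducible exactly
  when the corresponding subcomplex of the building of $L$ is.
\end{proof}

If $P$ has Levi factor $L$ and $Q$ is a proper parabolic subgroup of $L$,
then $Q \cdot R_u(P)$ is a parabolic subgroup strictly contained in $P$.
Taking $P$ minimal among the parabolic subgroups containing $H$, we see
that a \gcr\ subgroup scheme $H$ lies in a Levi subgroup $L$ and in no
proper parabolic subgroup of $L$. The same holds over any field.

We will use the following known results.

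\begin{theorem}
  \label{theorem:known}
  \leavevmode
  \begin{enumerate}
  \item \cite[Theorem 1]{mcninch} A subalgebra of $\glie$ spanned by
    $X_1,\dots,X_r$ is \gcr\ if and only if the $G$-orbit of
    $(X_1,\dots,X_r)$ is closed in $\glie^r$.
  \item \cite{martin}, \cite[Theorem 3.10]{bmr},
    \cite[Property 5]{moursund} Let $N$ be a smooth normal subgroup of a
    smooth subgroup $H \subset G$. If $H$ is \gcr, so is $N$. The
    converse holds if $H/N$ is finite of order prime to $p$.
  \item \cite[Theorem 1.2]{bmrt}, \cite[Theorem 1.1]{herpel} If $p$ is
    very good, the centralizer in $G$ of any subgroup scheme is smooth.
  \item \cite[Theorem 2.2]{lmt} If $p$ is very good, every nil subalgebra
    of $\glie$ lies in $\ulie(\lambda)$ for some $\lambda$.
  \item (Jantzen, McNinch, Liebeck--Seitz; see
    \cite[Th\'eor\`eme 4.4]{serre}) If $p$ exceeds the rank of each simple
    factor of $G$, then every connected reductive subgroup of $G$ is \gcr.
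  \end{enumerate}
\end{theorem}

Statement (1) is proved in \cite{mcninch} for a basis. It extends to
spanning tuples because the action of $\GL_r$ on $\glie^r$ commutes with
$G$ and carries a spanning tuple to a basis followed by zeros. The table
in the introduction shows that the hypothesis of (5) holds when
$p \nmid |W|$.

\subsection{Quasi-logarithms}

A \emph{covariant} will mean a morphism
$F:G^r \times \glie^s \to \glie$, for some $r,s \ge 0$, which is
equivariant for conjugation on $G$ and the adjoint action on $\glie$. A
covariant preserves limits and fixed points for the action of any
cocharacter $\lambda$. Hence
\begin{equation}
  \label{eq:preserve}
  F\bigl(Q^r \times \Lie(Q)^s\bigr) \subset \Lie(Q)
  \quad \text{if $Q$ is a parabolic or Levi subgroup.}
\end{equation}
This holds scheme-theoretically, since $Q$ is reduced.

The next lemma is essentially due to Bardsley and Richardson
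\cite[\S9.3]{br}.

\begin{lem}
  \label{lem:log}
  Let $p$ be very good. There is a covariant $\ell:G \to \glie$ with
  $\ell(1)=0$ whose differential at $1$ is the identity. For each
  cocharacter $\lambda$, it restricts to an isomorphism of varieties
  $U(\lambda) \to \ulie(\lambda)$.
\end{lem}

\begin{proof}
  Let $G'$ be the product of the maximal central torus of $G$ and the
  simply connected cover of the derived group. The kernel $Z$ of
  $G' \to G$ is central of order prime to $p$, so $\Lie(G') = \glie$. The
  group $G'$ has a representation $\rho$ whose trace form $\kappa_\rho$ on
  $\glie$ is non-degenerate: take the sum of a basis of characters of the
  torus, the natural representations of the classical factors, and the
  adjoint representations of the exceptional factors; cf.
  \cite[I.5.3]{ss}. Define $\ell':G' \to \glie$ by
  \[
    \kappa_\rho(\ell'(g),X) = \tr\bigl((\rho(g)-1)\,d\rho(X)\bigr)
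    \quad \text{for all } X \in \glie.
  \]
  This map is equivariant, vanishes at $1$, and has the identity as its
  differential there. Invariants separate closed orbits, so there is a
  regular class function $f$ on $G'$ with $f(1)=1$ which vanishes at the
  other points of $Z$. Then $g \mapsto \sum_{z \in Z} f(zg)^2\ell'(zg)$
  descends to a covariant $\ell$ on $G$ as required.

  Taking limits shows that $\ell(U(\lambda)) \subset \ulie(\lambda)$. The
  coordinate rings of $U(\lambda)$ and $\ulie(\lambda)$ are graded by
  $\lambda$ in degrees of one sign, with only the constants in degree
  $0$. The comorphism of $\ell$ is graded and is bijective on cotangent
  spaces at the origin, so it is surjective by the graded Nakayama lemma.
  Thus $U(\lambda) \to \ulie(\lambda)$ is a closed immersion of
  irreducible varieties of equal dimension, hence an isomorphism.
\end{proof}

\subsection{Envelopes}

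To treat subgroup schemes and subalgebras together, fix a subgroup scheme
$H \subset G$ and a subspace $\alie \subset \glie$. Put $\alie_0 = \alie$.
Let $\alie_{i+1}$ be the common kernel of those linear forms
$\varphi \in \glie^*$ such that $\varphi \circ F$ vanishes on the scheme
$H^r \times \alie_i^s$ for every covariant $F$. The identity map of
$\glie$ is a covariant, so the $\alie_i$ increase. We write
$\elie(H,\alie)$ for their union. It is the smallest subspace
$\elie \supset \alie$ such that
\begin{equation}
  \label{eq:closed}
  F(H^r \times \elie^s) \subset \elie \quad
  \text{scheme-theoretically, for every covariant $F$.}
\end{equation}
We put $\elie(H) = \elie(H,0)$ and $\elie(\alie) = \elie(1,\alie)$. Since
composites of covariants are covariants, the latter agrees with the
formula in the introduction.

\begin{lem}
  \label{lem:envelope}
  Let $\elie = \elie(H,\alie)$.
  \begin{enumerate}
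  \item $\elie$ is an $H$-stable Lie subalgebra of $\glie$.
  \item A subgroup scheme $\Gamma \subset G$ which normalizes $H$ and
    stabilizes $\alie$ also stabilizes $\elie$.
  \item If $Q$ is a parabolic or Levi subgroup with $H \subset Q$ and
    $\alie \subset \Lie(Q)$, then $\elie \subset \Lie(Q)$.
  \item If $G$, $H$ and $\alie$ are defined over a subfield $k$, so is
    $\elie$.
  \end{enumerate}
\end{lem}

\begin{proof}
  The bracket and the map $(g,X) \mapsto \Ad(g)X$ are covariants, which
  gives (1). We prove the other assertions for each $\alie_i$ by
  induction. If $\Gamma$ stabilizes $\alie_i$, then each map
  \[
    \glie^* \to K[H^r \times \alie_i^s], \qquad
    \varphi \mapsto \varphi \circ F,
  \]
  is a homomorphism of $\Gamma$-modules. The intersection of the kernels
  is then a submodule, so $\Gamma$ stabilizes $\alie_{i+1}$. For (3) use
  \eqref{eq:preserve}. For (4), note that the space
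  $(K[G^r \times \glie^s] \otimes \glie)^G$ of covariants is spanned by
  those defined over $k$, because invariants commute with field extension.
\end{proof}

The main point is that envelopes can be integrated. We will use the
following observation. If $A$ is a connected affine group scheme of finite
type over $K$, with augmentation ideal $I$, then
\begin{equation}
  \label{eq:krull}
  \bigcap_n R \otimes I^n = 0 \quad \text{in } R \otimes K[A],
  \text{ for every $K$-algebra $R$.}
\end{equation}
Indeed, $A$ is irreducible, and it has no embedded components because its
finitely many associated points are permuted by the translations from
$A(K)$. So $K[A]$ embeds in the local ring at $1$, and Krull's
intersection theorem gives \eqref{eq:krull} for $R=K$. For general $R$,
choose a $K$-basis of $R$.

\begin{prop}
  \label{prop:integrate}
  Let $p$ be very good and let $\elie = \elie(H,\alie)$. There is a
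  smooth connected subgroup $M \subset G$ with $\Lie(M) = \elie$ such
  that:
  \begin{enumerate}
  \item every subgroup scheme of $G$ which stabilizes $\elie$ normalizes
    $M$;
  \item for a parabolic or Levi subgroup $Q$, we have $M \subset Q$ if
    and only if $\elie \subset \Lie(Q)$;
  \item the cosets $Mh$, for $h \in H(K)$, form a smooth subgroup $H^+$
    which contains $H$ and has identity component $M$;
  \item the order of $H^+/M$ is prime to $p$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Take $\ell$ as in Lemma \ref{lem:log}, and put
  $\Sigma = \ell^{-1}(\elie)$. As $\ell$ is \'etale at $1$, the closed
  subscheme $\Sigma$ is smooth at $1$ with tangent space $\elie$. Let $M$
  be the unique irreducible component of $\Sigma$ through $1$, with its
  reduced structure. Then $M$ and $\Sigma$ have the same formal completion
  $\widehat M$ at $1$.

  The map $\ell$ induces an isomorphism $\widehat G \to \widehat\glie$ of
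  the formal completions at $1$ and $0$, compatible with the action of
  $G(K)$. Its inverse $\varepsilon$ carries $\widehat\elie$ onto
  $\widehat M$. Consider the Taylor expansions
  \begin{equation}
    \label{eq:taylor}
    \ell\bigl(\varepsilon(X)\varepsilon(Y)^{-1}\bigr)
      = \sum_{n \ge 0} F_n(X,Y),
    \qquad
    \ell\bigl(\varepsilon(X)g\bigr) = \sum_{n \ge 0} F'_n(g,X).
  \end{equation}
  Here $F_n:\glie^2 \to \glie$ is homogeneous of degree $n$, and
  $F'_n:G \times \glie \to \glie$ is homogeneous of degree $n$ in $X$. The
  left hand sides are equivariant and $G$ acts linearly on $\glie$, so
  every $F_n$ and every $F'_n$ is a covariant.

  By \eqref{eq:closed}, each $F_n$ maps $\elie^2$ into $\elie$. Thus
  $(x,y) \mapsto xy^{-1}$ maps $\widehat M \times \widehat M$ into
  $\widehat M$. Let $f \in K[G]$ vanish on $M$. The function $f(xy^{-1})$
  on the irreducible variety $M \times M$ is zero in the completed local
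  ring at $(1,1)$, and so it is zero. Therefore $M$ is a subgroup. It is
  smooth and connected, with Lie algebra $\elie$.

  For (1), suppose that $\Gamma$ stabilizes $\elie$. Conjugation by
  $\Gamma$ preserves $\Sigma$ and fixes $1$. It therefore preserves each
  infinitesimal neighborhood of $1$ in $\Sigma$, and these are also the
  infinitesimal neighborhoods of $1$ in $M$. If $f$ vanishes on $M$, then
  \eqref{eq:krull}, with $A=M$ and $R=K[\Gamma]$, shows that
  $f(\gamma x\gamma^{-1})$ vanishes on $\Gamma \times M$. So $\Gamma$
  normalizes $M$.

  For (2), one implication is clear. By \eqref{eq:preserve}, $Q$ lies in
  $\ell^{-1}(\Lie Q)$, which is smooth of dimension $\dim Q$ at $1$. So
  $Q$ is the only irreducible component of $\ell^{-1}(\Lie Q)$ through
  $1$. If $\elie \subset \Lie(Q)$, then $M$ is an irreducible subset of
  $\ell^{-1}(\Lie Q)$ containing $1$, whence $M \subset Q$.

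  For (3), applying \eqref{eq:closed} to $\ell$ gives $H \subset \Sigma$.
  The completion of $H$ at $1$ thus lies in $\widehat M$, and
  \eqref{eq:krull} with $A = H^\circ$ gives $H^\circ \subset M$. By (1)
  and Lemma \ref{lem:envelope}(1), $H$ normalizes $M$. Since $H$ is a
  finite disjoint union of translates $H^\circ h$ with $h \in H(K)$,
  assertion (3) follows.

  For (4), we first show that $\ell(H^+) \subset \elie$. Let $h \in H(K)$
  and let $\varphi \in \glie^*$ vanish on $\elie$. By \eqref{eq:closed},
  $F_n'(h,\elie) \subset \elie$ for all $n$. By \eqref{eq:taylor}, the
  function $x \mapsto \varphi(\ell(xh))$ on $M$ has zero Taylor series at
  $1$, so it is zero, as claimed.

  Now let $u \in H^+(K)$ be unipotent, and choose $\lambda$ with
  $u \in U(\lambda)$. Under the isomorphism
  $\ell:U(\lambda) \to \ulie(\lambda)$, the inverse image of the subspace
  $K\ell(u)$ is irreducible and contains $1$ and $u$. It lies in $\Sigma$
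  because $\ell(u) \in \elie$. Hence $u \in M$. By the Jordan
  decomposition, an element of order $p$ in $H^+/M$ would be the image of
  a unipotent element of $H^+(K)$. So there is no such element.
\end{proof}

\subsection{Nil ideals}
\label{sub:nil}

For groups satisfying the standard hypotheses, the next result is
\cite[Corollary 1.3]{ps}. The proof there rests on \cite{premet}, which
uses the classification theory of simple Lie algebras. See \cite{jeannin}
for another approach to results of this kind. The finiteness argument in
the proof below is a graded version of a theorem of Vinberg \cite{vinberg}
and Martin \cite{martin-red}.

\begin{prop}
  \label{prop:nil}
  Let $p$ be very good, and let $\nlie$ be a nil ideal of a subalgebra
  $\mlie \subset \glie$.
  \begin{enumerate}
  \item If $\mlie$ is \gcr, then $\nlie=0$.
  \item There is a cocharacter $\lambda$ with
    $\mlie \subset \plie(\lambda)$ and $\nlie \subset \ulie(\lambda)$.
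  \end{enumerate}
\end{prop}

\begin{proof}
  Fix a closed embedding $G \subset \GL(V)$ and an integer $r > \dim G$.
  Let $B = K[\glie^r]^G$. Let $A \subset B$ be the graded subalgebra
  generated by the non-leading coefficients of the characteristic
  polynomials of all products $X_{i_1} \cdots X_{i_m}$, $m \ge 1$, viewed
  as functions of $(X_1,\dots,X_r) \in \glie^r$.

  We claim that $B$ is finite over $A$. If these generators vanish at
  $(X_1,\dots,X_r)$, then all the products are nilpotent. By Levitzki's
  theorem on semigroups of nilpotent matrices, the $X_i$ are strictly
  triangular in some basis of $V$, so they generate a nil subalgebra. By
  Theorem \ref{theorem:known}(4) they lie in some $\ulie(\lambda)$. Hence
  all homogeneous elements of $B$ of positive degree vanish at
  $(X_1,\dots,X_r)$. Now $B$ is finitely generated and
  $\glie^r \to \operatorname{Spec} B$ is surjective, so $B/A_{>0}B$ has
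  finite dimension. The claim follows from the graded Nakayama lemma.

  Suppose that $\mlie$ is \gcr. Choose a tuple $\X \in \mlie^r$ spanning
  $\mlie$, and consider the affine space $\X + \nlie^r$. On any
  composition factor of the $\mlie$-module $V$, the vectors killed by
  $\nlie$ form a submodule, which is non-zero by Engel's theorem. So
  $\nlie$ kills every composition factor, and each element of $A$ is
  constant on $\X + \nlie^r$. By the claim, each element of $B$ takes
  finitely many values on this irreducible variety, and so is constant on
  it too.

  The tuples spanning $\mlie$ form a dense open subset of
  $\X + \nlie^r$. Each has a closed orbit, by Theorem
  \ref{theorem:known}(1). Since $B$ separates closed orbits, all these
  tuples lie in a single orbit. Thus $r \dim \nlie \le \dim G < r$, which
  proves (1).

  For (2), choose $P(\lambda)$ minimal subject to
  $\mlie \subset \plie(\lambda)$, and let
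  $c:\plie(\lambda) \to \glie(\lambda;0)$ be the projection. By
  minimality, $c(\mlie)$ lies in the Lie algebra of no proper parabolic
  subgroup of $Z(\lambda)$. So $c(\mlie)$ is \gcr\ by Lemma
  \ref{lem:levi}, and its nil ideal $c(\nlie)$ is zero by (1).
\end{proof}

The order of the Weyl group enters through the following lemma. Orthogonal
complements are taken with respect to $\kappa$.

\begin{lem}
  \label{lem:radical}
  Suppose that $p \nmid |W|$, and let $\elie = \elie(H,\alie)$. Then
  $\rlie = \elie \cap \elie^\perp$ is the largest nil ideal of $\elie$. If
  $G$ and $\elie$ are defined over a subfield $k$ with algebraic closure
  $K$, then so is $\rlie$.
\end{lem}

\begin{proof}
  The invariance of $\kappa$ shows that $\rlie$ is an ideal of $\elie$,
  and that $\ulie(\lambda)$ is orthogonal to $\plie(\lambda)$ for each
  $\lambda$. By Proposition \ref{prop:nil}(2), $\rlie$ therefore contains
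  every nil ideal of $\elie$. We must show that $\rlie$ is nil.

  Let $\lie{t}$ be the Lie algebra of a maximal torus. Either $p \ne 2$
  or $G$ is a torus, so restriction gives an isomorphism
  $K[\glie]^G \to K[\lie{t}]^W$ \cite[7.12]{jantzen}. As $p \nmid |W|$,
  the theorem of Chevalley and Shephard--Todd \cite[V, \S5]{bourbaki}
  shows that this algebra has homogeneous generators $f_1,\dots,f_n$ whose
  degrees $d_i$ have product dividing $|W|$. In particular each $d_i$ is
  non-zero in $K$.

  Define the gradient $\nabla f_i:\glie \to \glie$ by
  $\kappa(\nabla f_i(X),Y) = (df_i)_X(Y)$. It is a covariant, so it maps
  $\elie$ into $\elie$. For $X \in \rlie$, Euler's identity now gives
  \[
    d_i f_i(X) = \kappa(\nabla f_i(X),X) = 0.
  \]
  All the $f_i$ thus vanish at $X$, and $X$ is nilpotent.

  For the last assertion, note that we have shown $\rlie$ to be
  independent of $\kappa$. The group $G$ splits over the separable closure
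  $k_s$, so the form $\kappa_\rho$ in the proof of Lemma \ref{lem:log} may
  be taken over $k_s$. Hence $\rlie$ is defined over $k_s$. Being the
  largest nil ideal of $\elie$, it is Galois stable, so it is defined over
  $k$.
\end{proof}

We can now pass from Lie algebras to group schemes, using the normalizer
argument of Borel and Tits \cite{bt}.

\begin{prop}
  \label{prop:irreducible}
  Suppose that $p \nmid |W|$. Let $G$ and the subgroup scheme $H$ be
  defined over a subfield $k$ with algebraic closure $K$, and assume that
  $H$ lies in no proper parabolic $k$-subgroup. Then every $H$-stable nil
  subalgebra of $\glie$ defined over $k$ is zero.
\end{prop}

\begin{proof}
  Choose such a subalgebra $\nlie$ of maximal dimension. The stabilizer
  $\Gamma$ of $\nlie$ in $G$ is a $k$-subgroup scheme containing $H$. Its
  Lie algebra is
  $\mlie = \{X \in \glie \mid [X,\nlie] \subset \nlie\}$. By Proposition
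  \ref{prop:nil}(2) there is a cocharacter $\lambda$ over $K$ with
  $\mlie \subset \plie(\lambda)$ and $\nlie \subset \ulie(\lambda)$.

  By Lemma \ref{lem:envelope}, the envelope $\elie = \elie(\mlie)$ is
  $H$-stable, is defined over $k$, and lies in $\plie(\lambda)$. The last
  property gives
  \[
    \nlie \subset \mlie \cap \ulie(\lambda) \subset \elie \cap \elie^\perp.
  \]
  By Lemma \ref{lem:radical}, $\elie \cap \elie^\perp$ is an $H$-stable
  nil subalgebra defined over $k$, so both inclusions are equalities. Thus
  $\nlie$ is its own normalizer in the nilpotent Lie algebra
  $\ulie(\lambda)$, which forces $\nlie = \ulie(\lambda)$.

  It follows that $P(\lambda) \subset \Gamma$. Since
  $\Lie(\Gamma) \subset \plie(\lambda)$, the group scheme $\Gamma$ is
  smooth with identity component $P(\lambda)$. Parabolic subgroups are
  self-normalizing, so $\Gamma = P(\lambda)$. Thus $P(\lambda)$ is a
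  parabolic $k$-subgroup containing $H$. We conclude that $P(\lambda)=G$
  and $\nlie=0$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of part (1) of Theorem \ref{theorem:main}]
  Let $M$ and $H^+$ be the groups given by Proposition
  \ref{prop:integrate} for $\elie(H)$. Then $H^+$ is smooth, contains $H$,
  has Lie algebra $\elie(H)$, and has component group of order prime to
  $p$.

  By Lemma \ref{lem:envelope}(2), $N_G(H)$ stabilizes $\elie(H)$, so it
  normalizes $M$. For a $K$-algebra $R$ and $h \in H(K)$, conjugation by
  $N_G(H)(R)$ therefore maps $M(R)h$ into $M(R)H(R) \subset H^+(R)$. Hence
  $N_G(H)$ normalizes $H^+$.

  If a parabolic or Levi subgroup $Q$ contains $H$, then
  $\elie(H) \subset \Lie(Q)$ by Lemma \ref{lem:envelope}(3). So $Q$
  contains $M$, and hence $H^+$. The converse is clear. Now we have
  \begin{equation*}
    (*) \quad
    H \text{ is \gcr} \iff H^+ \text{ is \gcr} \iff M \text{ is \gcr}
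    \iff \elie(H) \text{ is \gcr}.
  \end{equation*}
  We have just proved the first equivalence. The second is Theorem
  \ref{theorem:known}(2), and the third follows from Proposition
  \ref{prop:integrate}(2). Theorem \ref{theorem:known}(1) gives the
  assertion about orbits.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{theorem:main}]
  Write $\elie$ for $\elie(H)$ or $\elie(\hlie)$, as the case may be. By
  $(*)$ in the first case, and by Lemma \ref{lem:envelope}(3) in the
  second, it suffices to show that $\elie$ is \gcr\ if and only if
  $\elie \cap \elie^\perp = 0$.

  By Lemma \ref{lem:radical}, $\elie \cap \elie^\perp$ is the largest nil
  ideal of $\elie$. If $\elie$ is \gcr, this ideal is zero by Proposition
  \ref{prop:nil}(1). Conversely, suppose that it is zero, and let $M$ be
  as in Proposition \ref{prop:integrate}. The Lie algebra of the unipotent
  radical of $M$ is a nil ideal of $\elie$, so $M$ is reductive. By
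  Theorem \ref{theorem:known}(5), $M$ is \gcr. By Proposition
  \ref{prop:integrate}(2), so is $\elie$.
\end{proof}

\begin{proof}[Proof of part (3) of Theorem \ref{theorem:main}]
  We first show that (a) implies (c). Let $H$ be \gcr\ and let $N$ be
  normal in $H$. By Lemma \ref{lem:levi} and the remark following it, we
  may replace $G$ by a Levi subgroup and assume that $H$ lies in no proper
  parabolic subgroup.

  Put $\elie = \elie(N)$. By Lemmas \ref{lem:envelope}(2) and
  \ref{lem:radical}, $\elie \cap \elie^\perp$ is an $H$-stable nil
  subalgebra. It is zero by Proposition \ref{prop:irreducible}. Since
  $\elie = \Lie(N^+)$, we obtain a decomposition of $N^+$-modules
  \[
    \glie = \elie \oplus \elie^\perp.
  \]

  We use this, in the manner of Richardson's reductive pairs
  \cite{richardson}, to show that $\Gamma = N_G(N^+)$ is smooth. Let
  $X \in \Lie(\Gamma)$, and write $X = X'+X''$ with $X' \in \elie$ and
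  $X'' \in \elie^\perp$. Since $N^+$ is normal in $\Gamma$, we have
  $\Ad(n)X - X \in \elie$ for each $n \in N^+(K)$. Therefore
  \[
    \Ad(n)X'' - X'' \in \elie \cap \elie^\perp = 0.
  \]
  As $N^+$ is smooth, this means that $X'' \in \Lie(C_G(N^+))$. The
  centralizer is smooth by Theorem \ref{theorem:known}(3). So $X'$ and
  $X''$ are both tangent to smooth subgroups of $\Gamma$. Hence
  $\Lie(\Gamma) = \Lie(\Gamma_{\mathrm{red}})$, and $\Gamma$ is smooth.

  By part (1), $H \subset N_G(N) \subset \Gamma$. Thus $\Gamma$ lies in no
  proper parabolic subgroup, and in particular it is \gcr. Theorem
  \ref{theorem:known}(2) shows that $N^+$ is \gcr, and $(*)$ then shows
  that $N$ is \gcr.

  Next, (c) implies (b) and (d), by the correspondence recalled in
  \S\ref{sub:cr}. For (b), apply (c) to the Frobenius kernel of $H$. For
  (d), apply it to $H_\nlie \subset H_\hlie$, where $\nlie$ is the given
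  ideal of $\hlie$.

  It remains to show that (b) and (d) both fail when $p$ divides $|W|$.
  We begin with two examples in $\PGL_p$. The first is classical. The
  nilpotent operators $t$ and $d/dt$ on $K[t]/(t^p)$ have no common
  invariant subspace other than $0$ and the whole space, and their
  commutator is a scalar. Their images span an abelian subalgebra
  $\hlie_0 \subset \Lie(\PGL_p)$ which lies in the Lie algebra of no
  proper parabolic subgroup. The image of $t$ spans an ideal $\nlie_0$ of
  $\hlie_0$.

  For the second example, let $E$ be a supersingular elliptic curve over
  $K$, and let $V$ be the $p$-dimensional space of sections of a line
  bundle of degree $p$. The theta group of this bundle is a central
  extension of $E[p]$ by $\Gm$. It acts on $V$, with $\Gm$ acting by
  scalar multiplication, and its commutator pairing
  $e:E[p] \times E[p] \to \Gm$ is non-degenerate \cite[\S23]{mumford}.
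  By non-degeneracy, $E[p] \to \PGL(V)$ has trivial kernel; call its image
  $H_0$. If $V$ had a subrepresentation of dimension $d$ with $0<d<p$,
  taking determinants of commutators would give $e^d=1$. Since also
  $e^p=1$, the pairing would be trivial. So $H_0$ lies in no proper
  parabolic subgroup. The Frobenius kernel of $E$ is $\alpha_p$, so
  $\Lie(H_0)$, like $\nlie_0$, is a line spanned by a nilpotent element.

  Now let $p$ divide $|W|$. The table in the introduction shows that one
  of the following holds:
  \begin{enumerate}
  \item[(i)] $G$ has a Levi subgroup $J$ with root system of type
    $A_{p-1}$;
  \item[(ii)] $p=3$ and $G$ has a simple factor of type $G_2$. In this
    case let $J \simeq \SL_3$ be the subgroup of that factor generated by
    its long root subgroups.
  \end{enumerate}
  Let $\pi:J \to \PGL_p$ be the quotient by the scheme-theoretic center
  $Z(J)$. Since $\pi$ is an isomorphism on the unipotent radicals of Borel
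  subgroups, each nilpotent element of $\Lie(\PGL_p)$ is the image of a
  nilpotent element of $\Lie(J)$. Put
  \[
    H = \pi^{-1}(H_0), \qquad \hlie = d\pi^{-1}(\hlie_0), \qquad
    \nlie = d\pi^{-1}(\nlie_0).
  \]
  Then $\nlie$ is an ideal of $\hlie$, and
  $\Lie(H) = d\pi^{-1}(\Lie H_0)$.

  Each of $\nlie$ and $\Lie(H)$ has the form $\Lie(Z(J)) + KX$ with $X$
  nilpotent and non-zero. Such an algebra lies in the Lie algebra of a
  Borel subgroup of $J$, hence in that of a Borel subgroup of $G$. It lies
  in the Lie algebra of no torus. So neither $\nlie$ nor $\Lie(H)$ is
  \gcr.

  Finally, we check that $H$ and $\hlie$ are \gcr. Let $A$ denote either
  $H$ or $H_\hlie$. Since $\pi(H)=H_0$ and $d\pi(\hlie) = \hlie_0$, no
  proper parabolic subgroup of $J$ contains $A$. In case (i), Lemma
  \ref{lem:levi} now shows that $A$ is \gcr.

  In case (ii), the $7$-dimensional orthogonal module for $G_2$ restricts
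  to $\SL_3$ as $V \oplus V^* \oplus K$, where $V$ is the natural module
  and the line $K$ is not isotropic. The three summands are simple
  $A$-modules, so this line is the only non-zero $A$-submodule of
  dimension at most $2$. But each proper parabolic subgroup of $G_2$
  stabilizes a totally isotropic subspace of dimension $1$ or $2$. Hence
  none of them contains $A$. The product of the factor $G_2$ with a
  maximal torus of $G$ is thus a Levi subgroup in which $A$ lies in no
  proper parabolic subgroup, and Lemma \ref{lem:levi} applies again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fields}]
  Let $K$ be an algebraic closure of $k$. The passage from $\hlie$ to
  $H_\hlie$ is compatible with field extension, so it suffices to treat a
  $k$-subgroup scheme $H$.

  Suppose that $H$ is \gcr\ over $k$. Choose a Levi factor $L$ of a
  parabolic $k$-subgroup, defined over $k$, such that $H$ lies in $L$ and
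  in no proper parabolic $k$-subgroup of $L$. By Lemma \ref{lem:levi} we
  may assume that $L=G$. By Lemmas \ref{lem:envelope} and
  \ref{lem:radical}, $\elie(H_K) \cap \elie(H_K)^\perp$ is an $H$-stable
  nil subalgebra defined over $k$. It is zero by Proposition
  \ref{prop:irreducible}, so $H_K$ is $G_K$-cr by Theorem
  \ref{theorem:main}(2).

  Conversely, suppose that $H_K$ is $G_K$-cr, and let $P$ be a parabolic
  $k$-subgroup containing $H$. Then $P_K = P(\lambda)$ for a cocharacter
  $\lambda$ of $C_G(H)_K$. By Theorem \ref{theorem:known}(3), $C_G(H)$ is
  smooth, so the $k$-group $C = C_G(H) \cap P$ is smooth as well. It
  therefore contains a $k$-torus $S$ such that $S_K$ is a maximal torus of
  $C_K$. After conjugating by $C(K)$, we may assume that $\lambda$ is a
  cocharacter of $S_K$.

  Let $\mu$ be the sum of the finitely many Galois conjugates of $\lambda$
  in the cocharacter group of $S$; it is defined over $k$. Each conjugate
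  defines the parabolic subgroup $P_K$. So each root of a maximal torus
  containing $S_K$ has the same sign on all the conjugates, and
  $P(\mu) = P$. Since $\mu$ centralizes $H$, the group $Z(\mu)$ is a Levi
  factor of $P$, defined over $k$, which contains $H$.
\end{proof}

\end{document}
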